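\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}
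\newcommand{\tr}{\operatorname{tr}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title{\bf Lie quasi-states and Gleason's theorem for polar representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the continuous Lie quasi-states, i.e., the continuous
functions that are linear on abelian subalgebras, on all real simple
Lie algebras. This solves a problem of Entov and Polterovich. If neither
the real rank nor the rank of a maximal compact subalgebra is equal to
one, then every such function is linear up to a multiple of the Maslov
quasi-state; otherwise they form an infinite dimensional space. For
compact algebras, and more generally for polar representations,
continuity can be weakened to boundedness, as in Gleason's theorem.
\end{abstract}

\section{Introduction}

A real function $\zeta$ on a finite dimensional real Lie algebra $\frg$
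is called a {\it Lie quasi-state} if its restriction to every abelian
subalgebra is linear. The continuous Lie quasi-states form a vector space
$\cQ(\frg)$, which contains $\frg^*$. On $\fsu(2)$, every odd function
that is homogeneous of degree one is a Lie quasi-state. On the other
hand, Gleason's theorem \cite{Gl} says that a Lie quasi-state on
$\fsu(n)$, $n\geq3$, is linear as soon as it is bounded near zero.

The general notion is due to Entov and Polterovich \cite{EP}, who raised
the problem of finding $\cQ(\frg)$ for other Lie algebras. They proved
that $\cQ(\frg)/\frg^*$ is one dimensional for $\frg=\fsp(2n,\bbR)$,
$n\geq3$, with a generator that comes from the Maslov index. The case of
$\fsp(4,\bbR)$ was left open. Bj\"orklund and Hartnick \cite{BH} treated
all reductive algebras under the additional assumption that $\zeta$ is
invariant under the adjoint group. We know of no result without this
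assumption for any further series, not even for the compact algebras
$\fso(n)$ and $\fsp(n)$.

Here we solve the problem for all reductive algebras. Since
$\cQ(\frg_1\oplus\frg_2)=\cQ(\frg_1)\oplus\cQ(\frg_2)$, we may take
$\frg$ simple. Let $G$ be its adjoint group, $\frg=\frk\oplus\frp$ a
Cartan decomposition, and
$$X=X_e+X_h+X_n$$
the Jordan decomposition of $X\in\frg$ into commuting elliptic,
hyperbolic, and nilpotent parts. The centre of $\frk$ has dimension one
if $\frg$ is of Hermitian type, and is zero otherwise. In the first case,
fix a nonzero $\chi\in\frk^*$ that vanishes on $[\frk,\frk]$; in the
second, put $\chi=0$. The {\it Maslov quasi-state} is
\begin{equation}\label{maslov}
m(X)=\chi(gX_e),\qquad\mbox{where $g\in G$ and $gX_e\in\frk$}.
\end{equation}
This example is known (see \cite{EP}, \cite{BH}); the properties that we
need are checked in Lemma~\ref{examples}.

\begin{theorem}\label{main}
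Let $\frg$ be a real simple Lie algebra, $r$ its real rank, and $s$ the
rank of $\frk$. If $r\neq1$ and $s\neq1$, then
$$\cQ(\frg)=\frg^*+\bbR m.$$
If $r=1$ or $s=1$, then $\cQ(\frg)$ is infinite dimensional.
\end{theorem}

Thus $\dim\cQ(\frg)/\frg^*$ is infinite for $\fsu(2)$, $\fsl(3,\bbR)$, and
the algebras of real rank one. It is equal to one for the Hermitian
algebras of higher real rank, including $\fsp(4,\bbR)$, and to zero for
all other simple algebras. The infinite dimensional spaces are described
at the end of the paper.

For noncompact $\frg$, continuity is essential (see \cite{EP}). For
compact $\frg$ it is not, and the natural setting for this fact is wider.
A compact linear group is {\it polar} if some subspace, called a {\it
Cartan subspace}, meets all orbits and is orthogonal to them. In
Theorem~\ref{polar} we prove that for an irreducible connected polar
group which is not transitive on the sphere, a function that is bounded
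on the sphere and linear on all Cartan subspaces is linear. This extends
Gleason's theorem, in its original generality of bounded functions, to
all compact simple Lie algebras of rank at least two.

Both theorems rest on one statement about symmetric pairs. Let $\theta$ be
an involution of a real semisimple Lie algebra $\frl$ that has no
$\theta$-stable ideals except $0$ and $\frl$. Let $\frh$ and $\frv$ be its
eigenspaces for $1$ and $-1$, and let $H\subseteq\GL(\frv)$ be the
connected group corresponding to $\frh$. We assume that $H$ is compact or
semisimple. An abelian subspace $\frb\subseteq\frv$ will be called {\it
flat} if the operators $\ad\xi$, $\xi\in\frb$, are diagonalizable over
$\bbC$ and their eigenvalues are either all real or all purely imaginary.

\begin{proposition}\label{rigid}
Let $\frb$ be flat, $\dim\frb\geq2$, and let $\zeta$ be a real function on
$H\frb$ such that $\zeta(g\xi)$ is continuous in $g\in H$ and linear in
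$\xi\in\frb$. Then there are $\lambda\in\frv^*$ and $c\in\frb^*$ such that
$$\zeta(g\xi)=\lambda(g\xi)+c(\xi)\qquad\mbox{for all }g\in H,\ \xi\in\frb.$$
The form $c$ is invariant under the normalizer of $\frb$ in $H$.
\end{proposition}

The method has a parallel in Gichev's paper \cite{Gi}, which asks when the convex
hulls of the orbits of a compact group form a semigroup under Minkowski
addition. That is a question about the cones on which support functions
are linear, and two steps of its solution have analogues here. One is the
restriction to a Cartan subspace. The other appears in the proof of
\cite[Theorem~2]{Gi}: if such a cone stays fixed while the point moves,
then a certain operator maps an open set into a line, so it has rank one
and its kernel is a mirror. A quasi-state behaves like a support function
whose cones of linearity are entire Cartan subspaces.
We restrict it to the moving subspace $g\frb$, and find that
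each root vector acts on the restriction by an operator of rank at most
one which vanishes on a mirror. The new point is that, by comparing these
operators for different mirrors, one can confine $\zeta$ to a finite
dimensional module. Corollary~\ref{convex} translates the outcome
into the language of convex hulls.

The use of the group action on the space of solutions goes back to
\cite{Gl}. Reaching one mirror through the others, as in
Lemma~\ref{gener}, is familiar from Steinberg's presentations of Chevalley
groups \cite{St}. The proof of Theorem~\ref{main} does not depend on the
results of \cite{Gl}, \cite{EP}, \cite{BH}. The proof of
Theorem~\ref{polar} uses Gleason's theorem for $\bbR^3$. General facts on
semisimple algebras and restricted roots can be found in \cite{He} and
\cite{Kn}.

We write $Xv$ for $[X,v]$ if $X\in\frh$, $v\in\frv$, and $e$ for the unit
of a group. Given a Cartan decomposition $\frk\oplus\frp$, we let $K$ be
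the connected group corresponding to $\frk$, and $\frt\subseteq\frk$,
$\fra\subseteq\frp$ be maximal abelian subspaces. The spectral radius of
$\ad X$ is denoted by $\rho(X)$, the convex hull of the orbit of $v$ by
$\widehat O_v$, and the support function of a compact set $A$ by $h_A$.

\section{Preparatory material}

Until Proposition~\ref{rigid} is proved, we work under its assumptions.
Let $\frl^\alpha\subseteq\frl\otimes\bbC$ be the weight spaces of $\frb$;
then $\theta\frl^\alpha=\frl^{-\alpha}$. The nonzero weights are called
roots. Since $\frb$ is flat, the kernel of a root is a hyperplane in
$\frb$, which we call a {\it mirror}. The intersection of the mirrors lies
in the centre of $\frl$, so there are at least two of them.

For a mirror $\mu$, let $\frl_\mu$ be the set of real points in the sum of
all $\frl^\alpha$ with $\ker\alpha=\mu$. Let $\frl_0$ be the centralizer of
$\frb$. These spaces are $\theta$-stable, so
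$\frl_\mu=\frh_\mu\oplus\frv_\mu$ and $\frl_0=\frh_0\oplus\frv_0$. The
algebra $\frl$ is their direct sum, and for distinct mirrors $\mu,\nu$
\begin{equation}\label{brack}
[\frl_0,\frl_\mu]\subseteq\frl_\mu,\qquad
[\frl_\mu,\frl_\mu]\subseteq\frl_0+\frl_\mu,\qquad
[\frl_\mu,\frl_\nu]\subseteq\sum_{\sigma\neq\mu,\nu}\frl_\sigma.
\end{equation}
Here and below, $\mu,\nu,\sigma$ always denote mirrors. Put
$\frh^\mu=\sum_{\nu\neq\mu}\frh_\nu$.

\begin{lemma}\label{gener}
For every $\mu$, the space $\frh^\mu$ generates the Lie algebra $\frh$.
Moreover,
\begin{equation}\label{reach}
\frh_\mu\subseteq\frh^\mu+\sum[\frh_\nu,\frh_\sigma],
\end{equation}
where the sum is over the pairs $\nu,\sigma$ such that $\mu,\nu,\sigma$
are distinct.
\end{lemma}

\begin{proof}
The space $\frn=\sum_{\nu\neq\mu}\frl_\nu$ is nonzero and $\theta$-stable.
By (\ref{brack}), it is normalized by $\frl_0+\frl_\mu$. Hence
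$\frn+[\frn,\frn]$ is also normalized by $\frl_0+\frl_\mu$, and it contains
$[\frn,\frl]$. So it is a $\theta$-stable ideal, and it must be $\frl$.

Let $\gamma$ be a weight that vanishes on $\mu$, possibly $\gamma=0$. By
the above, $\frl^\gamma$ is spanned by brackets $[E,F]$ with
$E\in\frl^\alpha$, $F\in\frl^\beta$, where $\alpha+\beta=\gamma$ and neither
$\alpha$ nor $\beta$ vanishes on $\mu$. Writing $E^+=E+\theta E$, we have
$$[E,F]^+=[E^+,F^+]-[E,\theta F]^+.$$
The last term lies in $\frh^\mu\otimes\bbC$ because
$\alpha-\beta=2\alpha-\gamma$ does not vanish on $\mu$. The elements on the
left span $(\frh_0+\frh_\mu)\otimes\bbC$, which gives the first assertion.
If $\gamma\neq0$, then $\alpha$ and $\beta$ are not proportional, since
otherwise $\gamma$ would have the same mirror as $\alpha$. This gives
(\ref{reach}).
\end{proof}

Let $\cD$ be the space of real distributions on $H$. The algebra $\frh$
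acts on it by left invariant vector fields, and so it acts on
$\frv\oplus\cD$. For $\xi\in\frb$, put
$$\tilde\xi=(\xi,w_\xi)\in\frv\oplus\cD,\qquad w_\xi(g)=\zeta(g\xi).$$
The mapping $\xi\mapsto\tilde\xi$ is linear. If $X\xi=0$, then
$w_\xi(g\exp tX)=w_\xi(g)$, whence $X\tilde\xi=0$.

\begin{lemma}\label{rankone}
For $X\in\frh_\mu$, the operator $\xi\mapsto X\tilde\xi$ vanishes on $\mu$
and has rank at most one. The space $\Gamma_\mu=\frh_\mu\tilde\xi$ is the
same for all $\xi\in\frb\setminus\mu$, and it projects isomorphically onto
$\frv_\mu$. If $\mu\neq\nu$, then
\begin{equation}\label{cross}
\frh_\mu\Gamma_\nu\subseteq\sum_{\sigma\neq\mu,\nu}\Gamma_\sigma.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds since $\frh_\mu$ annihilates $\mu$. It implies that
$\Gamma_\mu$ is independent of $\xi\notin\mu$, and that
$\frh_\mu\tilde\xi\subseteq\Gamma_\mu$ for all $\xi\in\frb$. If
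$\xi\notin\mu$, then $\ad\xi$ is invertible on $\frl_\mu$ and interchanges
$\frh_\mu$ and $\frv_\mu$. So $\Gamma_\mu$ is a graph over $\frv_\mu$.

To prove (\ref{cross}), choose $\xi\in\mu\setminus\nu$. Every element of
$\Gamma_\nu$ has the form $Y\tilde\xi$ with $Y\in\frh_\nu$. For
$X\in\frh_\mu$ we have $X\tilde\xi=0$, so
$XY\tilde\xi=[X,Y]\tilde\xi$. Now apply (\ref{brack}).
\end{proof}

Put
$$\Gamma'=\sum_\nu\Gamma_\nu,\qquad
\Gamma_0=\{y\in\frv_0\oplus\cD:\ \frh_\nu y\subseteq\Gamma_\nu
\mbox{ for all }\nu\}.$$
The space $\Gamma_0$ contains all $\tilde\xi$. Since $\Gamma'$ is a graph
over $\sum_\nu\frv_\nu$ and $\frh_\nu\frv_0\subseteq\frv_\nu$, we have
\begin{equation}\label{test}
y\in\frv_0\oplus\cD,\quad\frh_\nu y\subseteq\Gamma'
\quad\Longrightarrow\quad\frh_\nu y\subseteq\Gamma_\nu.
\end{equation}

\begin{lemma}\label{same}
For every $\mu$, $\frh_\mu\Gamma_\mu\subseteq\Gamma_0+\Gamma_\mu$.
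\end{lemma}

\begin{proof}
Let $X\in\frh_\mu$ and $z\in\Gamma_\mu$. The first component of $Xz$ lies
in $\frv_0+\frv_\mu$. Hence there is $z'\in\Gamma_\mu$ such that
$y=Xz-z'$ belongs to $\frv_0\oplus\cD$. We show that $y\in\Gamma_0$.

Let $Y\in\frh_\nu$, where $\nu\neq\mu$. Then
$$Yy=X(Yz)+[Y,X]z-Yz'.$$
By (\ref{cross}), $Yz\in\sum_{\sigma\neq\mu}\Gamma_\sigma$, and by
(\ref{brack}), $[Y,X]\in\frh^\mu$. So (\ref{cross}) applies to each of the
three terms, and $Yy\in\Gamma'$. By (\ref{test}),
$\frh_\nu y\subseteq\Gamma_\nu$ for all $\nu\neq\mu$.

If $\mu,\nu,\sigma$ are distinct, it follows that
$$[\frh_\nu,\frh_\sigma]y\subseteq
\frh_\nu\Gamma_\sigma+\frh_\sigma\Gamma_\nu\subseteq\Gamma'.$$
Thus (\ref{reach}) gives $\frh_\mu y\subseteq\Gamma'$, and (\ref{test})
gives $\frh_\mu y\subseteq\Gamma_\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
By (\ref{cross}) and Lemma~\ref{same}, the space $\Gamma=\Gamma_0+\Gamma'$
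is stable under every $\frh_\mu$. By Lemma~\ref{gener}, it is an
$\frh$-module. Suppose that $(0,f)\in\Gamma$. Then $(0,f)\in\Gamma_0$. For
$Y\in\frh_\nu$, the element $(0,Yf)$ lies in the graph $\Gamma_\nu$, so
$Yf=0$. Hence $\frh f=0$ and $f$ is constant. Conversely, the constants
belong to $\Gamma_0$. In particular, $\dim\Gamma\leq\dim\frv+1$.

The second components of the elements of $\Gamma$ form a finite
dimensional space of distributions which is stable under all left
invariant vector fields. Such a space consists of smooth functions and is
stable under right translations. Thus $\Gamma$ is an $H$-module, and it is
completely reducible since $H$ is compact or semisimple.

An invariant complement to the constants in $\Gamma$ is the graph of an
equivariant linear mapping $\varphi:\frv'\to C^\infty(H)$, where $\frv'$ is
a submodule of $\frv$ containing $\frb$. Choose $\lambda\in\frv^*$ such
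that $\lambda(v)=\varphi(v)(e)$ on $\frv'$. By equivariance,
$\varphi(\xi)(g)=\lambda(g\xi)$. The difference $w_\xi-\varphi(\xi)$ is a
constant $c(\xi)$ as a distribution, and hence everywhere, because both
functions are continuous. Finally, $c$ is the restriction to $\frb$ of the
function $\zeta-\lambda$, which is $H$-invariant by the formula just
proved.
\end{proof}

We shall apply the proposition in two situations. In the first, $\frl$ is
a noncompact simple algebra, $\theta$ is a Cartan involution, and $H=K$,
$\frv=\frp$, $\frb=\fra$. In the second, $\frl=\frg\oplus\frg$ with $\frg$
simple, and $\theta$ interchanges the summands. Then $\frv$ is the adjoint
module of $H=G$, and both $\frt$ and $\fra$ are flat.

The last statement of this section lists the standard properties of the
Jordan decomposition that we need.

\begin{proposition}\label{jordan}
Let $\frg$ be a real simple Lie algebra.
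\begin{itemize}
\item[\rm(i)] On any abelian subalgebra, the mappings $X\mapsto X_e$,
$X\mapsto X_h$, $X\mapsto X_n$ are linear, and all their values commute.
\item[\rm(ii)] An abelian subalgebra consisting of elliptic (hyperbolic)
elements is $G$-conjugate to a subspace of $\frt$ (of $\fra$). Elements of
$\frk$ that are $G$-conjugate are $K$-conjugate.
\item[\rm(iii)] Every nilpotent element is a limit of elliptic elements
and also a limit of hyperbolic ones. If $\frg$ is noncompact, then the
nilpotent elements span $\frg$.
\end{itemize}
\end{proposition}

\begin{proof}
The three parts of $\ad X$ are polynomials in $\ad X$, and a sum of
commuting elements of one type has the same type. So (i) follows from the
uniqueness of the decomposition. The first part of (ii) is the conjugacy
of maximal compact tori and of maximal split tori. For the second, let
$X\in\frk$ and $k\exp(Y)X\in\frk$, where $k\in K$, $Y\in\frp$. Applying the
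Cartan involution, we get $\exp(2Y)X=X$, whence $[Y,X]=0$.

By the Jacobson--Morozov theorem, a nonzero nilpotent $E$ belongs to an
$\fsl_2$-triple $E,[E,F],F$. For $\varepsilon>0$, the element
$E-\varepsilon F$ is elliptic and $E+\varepsilon F$ is hyperbolic. The span
of the nilpotent elements is an ideal, which is nonzero if $\frg$ is
noncompact. This proves (iii).
\end{proof}

\section{Quasi-states of polar groups}

A {\it quasi-state of a polar group} is a real function on the underlying
Euclidean space that is linear on each Cartan subspace. We call it {\it
bounded} if it is bounded on the unit sphere.

In the next two lemmas, $\frl=\frk\oplus\frp$ is a noncompact simple
algebra with Cartan involution $\theta$, and the polar group is $K$ acting
on $\frp$. Its Cartan subspaces are the maximal abelian subspaces of
$\frp$. The Weyl group acts irreducibly on $\fra$ and has no invariant
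linear forms. So Proposition~\ref{rigid} has the following consequence.

\begin{corollary}\label{cont}
If $\dim\fra\geq2$, then a quasi-state $\zeta$ on $\frp$ is linear provided
that $\zeta(k\xi)$ is continuous in $k\in K$ for every $\xi\in\fra$.\qed
\end{corollary}

To pass from boundedness to continuity, we first treat two small cases.

\begin{lemma}\label{small}
If $\frl=\fsl(3,\bbR)$ or $\frl=\fso(2,3)$, then every bounded quasi-state
$\zeta$ on $\frp$ is linear.
\end{lemma}

\begin{proof}
In the first case, $\frp$ consists of the traceless symmetric matrices.
The function $f(v)=\zeta(vv^T-\frac13I)$ on the sphere $S^2$ is bounded,
and its sum over any orthonormal basis is zero. By Gleason's theorem
\cite{Gl}, such a function is a quadratic form $\scal{Tv}{v}$. The spectral
theorem gives $\zeta(X)=\tr(TX)$.

In the second case, $\frp=\bbR^2\otimes\bbR^3$. The Cartan subspaces are
spanned by pairs $u\otimes v$, $u'\otimes v'$ of unit tensors with
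$u\perp u'$, $v\perp v'$. Put $u_\psi=(\cos\psi,\sin\psi)$ and
$f(\psi,v)=\zeta(u_\psi\otimes v)$ for $v\in S^2$. By
Corollary~\ref{cont}, it suffices to prove that $f$ is continuous. Let
$M=\sup|f|$.

Fix orthonormal $v,v'$ and put $v_t=v\cos t+v'\sin t$. The tensor
$$u_\psi\otimes v_t\pm u_{\psi+\pi/2}\otimes v_{t+\pi/2}$$
depends only on $\psi\mp t$. Hence there are functions $a,b$ such that
\begin{equation}\label{wave}
\begin{aligned}
f(\psi,v_t)+f(\psi+\tfrac\pi2,v_{t+\pi/2})&=2a(\psi-t),\\
f(\psi,v_t)-f(\psi+\tfrac\pi2,v_{t+\pi/2})&=2b(\psi+t).
\end{aligned}
\end{equation}
Therefore $f(\psi,v_t)=a(\psi-t)+b(\psi+t)$, and
$$f(\psi,v_t)+f(\psi,v_{-t})=f(\psi+t,v)+f(\psi-t,v).$$
The right side does not involve $v'$. So, for fixed $\psi$, the sum
$f(\psi,p)+f(\psi,q)$ depends only on $p+q$. Since $f$ is odd in its second
argument, we may write
$$f(\psi,p)-f(\psi,q)=\Phi(p-q),\qquad p,q\in S^2,$$
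where $|\Phi|\leq2M$.

A triangle $A,B,C$ in $\bbR^3$ with circumradius at most $1$ has a
translate inscribed in $S^2$. For such a triangle,
$\Phi(C-A)=\Phi(C-B)+\Phi(B-A)$. Let $0<|x|\leq\frac12$, let $y$ be a unit
vector orthogonal to $x$, and let $N$ be the integer part of $1/(2|x|)$.
For $0\leq j<N$, the triangle $0$, $y+jx$, $y+(j+1)x$ has circumradius
$\frac12|y+jx|\,|y+(j+1)x|\leq\frac58$. Summing over $j$, we get
$$N\Phi(x)=\Phi(y+Nx)-\Phi(y),$$
and so $|\Phi(x)|\leq16M|x|$. Thus $f(\psi,v)$ is Lipschitz in $v$,
uniformly in $\psi$. Varying $t$ in (\ref{wave}), we see that $a$ and $b$
are Lipschitz. Hence $f(\psi,v)=a(\psi)+b(\psi)$ is continuous in $\psi$,
and $f$ is continuous.
\end{proof}

The restricted root system of $\frl$ is irreducible, possibly nonreduced.
Let $\dim\fra\geq2$. We call a root {\it good} unless it is a short root of
a system of type $G_2$. Root vectors are now taken in $\frl$ itself.

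\begin{lemma}\label{embed}
Every nonzero root vector $E$ of a good root $\alpha$ lies in a
$\theta$-stable subalgebra isomorphic to $\fsl(3,\bbR)$ or $\fso(2,3)$.
\end{lemma}

\begin{proof}
There is a root $\beta$ such that $\alpha-\beta$ is not a root and the
angle between $\alpha$ and $\beta$ is $2\pi/3$ or $3\pi/4$. In type $G_2$,
take the long root at the angle $2\pi/3$. In the other types, choose a base
containing $\alpha$ or $\alpha/2$ and take an adjacent simple root.

Let $F$ be a nonzero root vector of $\beta$. After scaling,
$E,\alpha^\vee,-\theta E$ and $F,\beta^\vee,-\theta F$ are $\fsl_2$-triples,
where $\alpha^\vee,\beta^\vee\in\fra$ are the coroots. We have
$[E,\theta F]=[F,\theta E]=0$, and the Serre relations follow from the
representation theory of $\fsl_2$. By Serre's theorem, the two triples
generate the split algebra of type $A_2$ or $B_2$.
\end{proof}

\begin{theorem}\label{polar}
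For a compact connected polar group, the following are equivalent:
\begin{itemize}
\item[\rm(i)] every bounded quasi-state is linear;
\item[\rm(ii)] the group is not transitive on the unit sphere of any
irreducible submodule of dimension greater than one.
\end{itemize}
In particular, on a compact simple Lie algebra of rank at least two,
every Lie quasi-state that is bounded near zero is linear.
\end{theorem}

\begin{proof}
The Cartan subspaces and the submodules are determined by the orbits. By
Dadok's theorem \cite{Da}, the orbits of a connected polar group are those
of the isotropy representation of a symmetric space. So we may assume that
the space is $\frp_0\oplus\frp_1\oplus\dots\oplus\frp_n$ and the group is
$K_1\times\dots\times K_n$, where $\frp_0$ is fixed and each $(K_i,\frp_i)$
comes from a noncompact simple algebra. The Cartan subspaces are sums of
Cartan subspaces of the summands. Hence the quasi-states are exactly the
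sums of quasi-states of the summands, and it is enough to consider one
pair $(K,\frp)$.

The group $K$ is transitive on the sphere if and only if $\dim\fra=1$. In
this case every bounded odd function on the sphere extends to a
quasi-state, so (i) fails.

Let $\dim\fra\geq2$ and let $\zeta$ be a bounded quasi-state. Fix a nonzero
$v\in\fra$; in type $G_2$, take it in the kernel of a short root. We claim
that $f(k)=\zeta(kv)$ is continuous on $K$.

Let $X=E+\theta E$, where $E$ is a nonzero root vector of a good root
$\alpha$. Let $\frs$ be the subalgebra given by Lemma~\ref{embed}; it
contains $X$ and $\alpha^\vee$, and $\theta$ restricts to a Cartan
involution of $\frs$. Write $v=v'+\tau\alpha^\vee$ with $\alpha(v')=0$. The
vector $v'$ is fixed by $\exp tX$ and commutes with
$\exp(tX)\alpha^\vee\in\frs\cap\frp$. Therefore
$$f(k\exp tX)=\zeta(kv')+\tau\,\zeta(k\exp(tX)\alpha^\vee).$$
By Lemma~\ref{small}, $\zeta\circ k$ is linear on $\frs\cap\frp$, and its
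norm there is bounded independently of $k$. Hence
\begin{equation}\label{lip}
|f(k\exp tX)-f(k)|\leq C_X|t|\qquad\mbox{for all }k\in K,\ t\in\bbR.
\end{equation}
This inequality is also trivially true if $Xv=0$.

The elements $X$ of these two kinds generate the Lie algebra $\frk$.
Outside type $G_2$ they even span it. In type $G_2$, the subalgebra that
they generate contains $\frk_0$, the spaces $\frk_\mu$ for the long roots,
and the space $\frk_\mu$ for the mirror through $v$. The corresponding
connected subgroup contains representatives of the reflections in the long
roots. These permute the three mirrors of the short roots transitively, so
the subalgebra contains all $\frk_\mu$.

Choose a finite generating set among these $X$. By the Chow--Rashevskii
theorem \cite[Chapter~2]{Mo}, for each $\varepsilon>0$ the products of
elements $\exp t_iX_i$, with $X_i$ in this set and $\sum|t_i|<\varepsilon$,
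fill a neighborhood of $e$. Thus (\ref{lip}) implies the claim.

The orbit of $v$ under the Weyl group spans $\fra$. So for any
$\xi\in\fra$, the function $\zeta(k\xi)$ is a linear combination of right
translates of $f$, and it is continuous. By Corollary~\ref{cont}, $\zeta$
is linear.

The last assertion is the case of the adjoint representation, whose Cartan
subspaces are the maximal abelian subalgebras.
\end{proof}

Let $\pi_\frc$ be the orthogonal projection onto a Cartan subspace $\frc$.
By \cite[Lemma~7]{Gi}, $\pi_\frc Q=Q\cap\frc$ for every invariant convex
set $Q$. Theorem~\ref{polar} allows one to go in the opposite direction,
from the Cartan subspaces to the whole space.

\begin{corollary}\label{convex}
Let a compact connected polar group satisfy {\rm(ii)} of
Theorem~{\rm\ref{polar}}.
\begin{itemize}
\item[\rm(1)] Let $Q$ be an invariant compact convex set. Suppose that a
point $q_\frc\in Q\cap\frc$ is given for each Cartan subspace $\frc$, and
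that $q_\frc-q_{\frc'}\perp\frc\cap\frc'$ for all $\frc,\frc'$. Then there
is a unique $q\in Q$ such that $q_\frc=\pi_\frc q$ for all $\frc$.
\item[\rm(2)] Let $A,B$ be nonempty compact convex sets such that
$\pi_\frc A$ is a translate of $\pi_\frc B$ for all $\frc$. Then $A$ is a
translate of $B$. In particular, if each $\pi_\frc A$ is a translate of
$\widehat O_v\cap\frc$, then $A$ is a translate of $\widehat O_v$.
\end{itemize}
\end{corollary}

\begin{proof}
In (1), the formula $\zeta(x)=\scal{q_\frc}{x}$, $x\in\frc$, defines a
bounded quasi-state. So $\zeta=\scal{q}{\cdot}$ for a unique vector $q$.
Taking $\frc$ through $q$, we get $q=q_\frc\in Q$. In (2), the function
$h_A-h_B$ is a bounded quasi-state, hence it is linear.
\end{proof}

When $Q$ is the set of density matrices, (1) is the usual form of
Gleason's theorem. Assertion (2) is classical if one uses the projections
onto all subspaces of a given dimension greater than one (see
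\cite[Chapter~3]{Ga}).

\section{Proof of the main result}

In this section, $\frg$ is a real simple Lie algebra with adjoint group
$G$. Note that $\rho$ is continuous and $G$-invariant, that it is a norm on
$\frt$ and on $\fra$, and that $\rho(X_e),\rho(X_h)\leq\rho(X)$.

\begin{lemma}\label{contin}
Let $\zeta$ be a Lie quasi-state such that $|\zeta|\leq C\rho$ for some $C$
and $\zeta(gX)$ is continuous in $g\in G$ for every $X$. Then $\zeta$ is
continuous.
\end{lemma}

\begin{proof}
Fix $X$, put $S=X_e+X_h$, and let $\frz$ be the centralizer of $S$. We have
$\frg=\frz\oplus[S,\frg]$, and $\ad X$ is invertible on the second summand.
So the mapping $(g,Y)\mapsto g(S+Y)$ from $G\times\frz$ to $\frg$ is a
submersion at $(e,X_n)$. If $X_j\to X$, then for large $j$ we may write
$X_j=g_j(S+Y_j)$ with $g_j\to e$, $Y_j\in\frz$, $Y_j\to X_n$. Hence
$$\zeta(X_j)=\zeta(g_jS)+\zeta(g_jY_j).$$
The first term tends to $\zeta(S)$, which equals $\zeta(X)$ because
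$\rho(X_n)=0$. The second is at most $C\rho(Y_j)$ in absolute value, so it
tends to zero.
\end{proof}

\begin{lemma}\label{examples}
The function $m$ is well defined and belongs to $\cQ(\frg)$. If $r=1$ or
$s=1$, then $\cQ(\frg)$ is infinite dimensional.
\end{lemma}

\begin{proof}
The form $\chi$ is $K$-invariant. By Proposition~\ref{jordan}, (i) and
(ii), formula (\ref{maslov}) defines a $G$-invariant Lie quasi-state. Since
$|m(X)|\leq C\rho(X_e)\leq C\rho(X)$, Lemma~\ref{contin} applies.

Let $r=1$. Take any bounded continuous odd function $\phi$ on $\frg$, and
put
\begin{equation}\label{wild}
\zeta_\phi(X)=\rho(X_h)\,\phi\bigl(X_h/\rho(X_h)\bigr),
\end{equation}
with $\zeta_\phi(X)=0$ if $X_h=0$. By Proposition~\ref{jordan}, the mapping
$X\mapsto X_h$ sends each abelian subalgebra linearly into a line. The
right side of (\ref{wild}) is a linear function of $X_h$ on this line. So
$\zeta_\phi$ is a Lie quasi-state, and it is continuous by
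Lemma~\ref{contin}. It coincides with $\phi$ on the infinite set of
hyperbolic elements $X$ with $\rho(X)=1$. Hence the functions $\zeta_\phi$
span an infinite dimensional space. If $s=1$, the same argument works with
$X_e$ in place of $X_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Lemma~\ref{examples}, it remains to show that
$\cQ(\frg)\subseteq\frg^*+\bbR m$ if $r\neq1$ and $s\neq1$. Let
$\zeta\in\cQ(\frg)$.

Since $s\geq2$, we may apply Proposition~\ref{rigid} to the adjoint module
and $\frb=\frt$. We get
$$\zeta(g\xi)=\lambda(g\xi)+c(\xi),\qquad g\in G,\ \xi\in\frt,$$
where $\lambda\in\frg^*$ and $c$ is invariant under the Weyl group of
$\frk$. Then $c$ vanishes on $\frt\cap[\frk,\frk]$, so $c=\tau\chi|_\frt$
for some $\tau\in\bbR$. The continuous Lie quasi-state
$$\zeta'=\zeta-\lambda-\tau m$$
vanishes on $G\frt$, which is the set of all elliptic elements. If $r=0$,
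this set is $\frg$ and the proof is finished.

Let $r\geq2$. By Proposition~\ref{jordan}, (iii), $\zeta'$ vanishes on the
nilpotent elements. Apply Proposition~\ref{rigid} again, to $\zeta'$ and
$\frb=\fra$. This time $c=0$, because the restricted Weyl group has no
invariant linear forms. So $\zeta'$ coincides with some
$\lambda'\in\frg^*$ on the set $G\fra$ of hyperbolic elements. By
continuity, it coincides with $\lambda'$ on the nilpotent elements as well.
Thus $\lambda'$ vanishes on them, and $\lambda'=0$ since they span $\frg$.
Consequently,
$$\zeta'(X)=\zeta'(X_e)+\zeta'(X_h)+\zeta'(X_n)=0$$
for all $X\in\frg$.
\end{proof}

The same proof describes $\cQ(\frg)$ in the infinite dimensional cases. If
$r=1$ and $s\geq2$, its first half gives $\zeta'(X)=\zeta'(X_h)$. Hence
$\cQ(\frg)$ is spanned by $\frg^*$, $m$, and the continuous functions of the
form $X\mapsto f(X_h)$, where $f$ is odd and homogeneous of degree one. For
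$\fsl(3,\bbR)$, where $r=2$ and $s=1$, the second half shows that $\zeta$
minus a linear form vanishes on the hyperbolic and nilpotent elements. So
the same description holds with $X_e$ in place of $X_h$. The remaining
algebras are $\fsu(2)$, $\fsl(2,\bbR)$, and $\fsl(2,\bbC)$. Their maximal
abelian subalgebras are real or complex lines, and $\cQ(\frg)$ consists of
all continuous functions that are $\bbR$-linear on these lines.

\begin{thebibliography}{99}
\bibitem{BH}
Bj\"orklund M., Hartnick T., {\it Quasi-state rigidity for
finite-dimensional Lie algebras}, Israel J. Math. 221 (2017), 25--57.
\bibitem{Da}
Dadok J., {\it Polar coordinates induced by actions of compact Lie
groups}, Trans. Amer. Math. Soc. 288 (1985), 125--137.
\bibitem{EP}
Entov M., Polterovich L., {\it Lie quasi-states}, J. Lie Theory 19 (2009),
613--637.
\bibitem{Ga}
Gardner R.J., {\it Geometric tomography}, 2nd ed., Cambridge University
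Press, 2006.
\bibitem{Gi}
Gichev V.M., {\it Polar representations of compact groups and convex hulls
of their orbits}, Differential Geom. Appl. 28 (2010), 608--614. Statements
are numbered as in the arXiv version of September 2009.
\bibitem{Gl}
Gleason A.M., {\it Measures on the closed subspaces of a Hilbert space},
J. Math. Mech. 6 (1957), 885--893.
\bibitem{He}
Helgason S., {\it Differential geometry, Lie groups, and symmetric
spaces}, Academic Press, 1978.
\bibitem{Kn}
Knapp A.W., {\it Lie groups beyond an introduction}, 2nd ed.,
Birkh\"auser, 2002.
\bibitem{Mo}
Montgomery R., {\it A tour of subriemannian geometries, their geodesics
and applications}, Amer. Math. Soc., 2002.
\bibitem{St}
Steinberg R., {\it Lectures on Chevalley groups}, Yale University, 1968.
\end{thebibliography}

\end{document}
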